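\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calM}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Patch frequencies without Fourier analysis]{Patch frequencies in typical cut and project sets, without Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haynes, Julien, Koivusalo and Walton proved that patch counts in almost every cubical cut and project set have polylogarithmic discrepancy. We give a short, self-contained proof, in which the Cauchy--Schwarz inequality takes the place of Fourier analysis and Diophantine approximation. Feeding the theorem back into this proof lowers the exponent of the logarithm by one.
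\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A cut and project set is formed by collecting the points of $\Z^k$ in a strip around an irrational $d$-dimensional subspace and projecting them to that subspace. These sets go back to Meyer and are standard models of quasicrystals. Each finite patch occurs in them with a definite frequency, and a basic question is how accurately this frequency can be read off from a region of size $R$.

For cubical windows and almost every subspace, Haynes, Julien, Koivusalo and Walton \cite{HJKW} showed that the number of occurrences is within $O((\log R)^{k+\epsilon})$ of its expected value, uniformly over all patches. Their proof imports from \cite{HKSW} a description of patches by acceptance domains and an ergodic formula for the frequencies. It passes to exponential sums through the Erd\H{o}s--Tur\'an--Koksma inequality, and it controls the resulting small divisors with a singular integral and the Khintchine--Groshev theorem. For $d=1$ the underlying estimate is Schmidt's theorem on Kronecker sequences \cite{Sch}. The sharper estimates of Beck \cite{Beck} and Wu \cite{Wu}, and the bounds for other windows in \cite{KL}, also rest on Fourier analysis.

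The proof given here has no exponential sums and no small divisors. We count lattice points with the weight of a \emph{tent}, which is the autocorrelation of a box. By Cauchy--Schwarz, among all translates of a tent the counting error is largest for the one centred at the origin. That error is therefore nonnegative, so its mean size over all subspaces can be computed by linearity, and it is at most $1$. Finally, a box is built, up to a negligible error, from $O((\log R)^k)$ tents.

The ingredients have precedents. Expressing a lattice sum of an autocorrelation as a mean square is the idea of Siegel's proof of Minkowski's theorem \cite{Sie}, and our averaging is of Minkowski--Hlawka type. Chow and Technau \cite{CT} use Poisson summation to see that smooth discrepancy is largest at the origin, and for Gaussian weights this fact is combined with averaging in coding theory \cite{LLBS}. Our decomposition into tents is a form of the Faber--Schauder expansion, and Temlyakov \cite{Tem} has studied the discrepancy of tents. The contribution of this note is to observe that these elementary facts suffice for the almost sure bound for boxes.

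\subsection{Statement of results}

Fix $0<d<k$ and put $m \coloneqq k-d$. A {\bf cubical cut and project scheme} is specified by:
\begin{itemize}
\item A linear map $L\colon\R^d\to\R^m$, whose graph $E\subset\R^k$ is the {\bf physical space}.
\item A linear projection $\pi$ of $\R^k$ onto $E$ which is injective on $\Z^k$.
\end{itemize}
Its {\bf slice} is $\calS \coloneqq E+(\{0\}^d\times[0,1]^m)$.\footnote{This is the slice used in the proofs of \cite{HJKW}; the introduction there lists the two factors in the opposite order.} If $s\in\R^k$ and $\Z^k+s$ misses $\partial\calS$, then
\[
Y \coloneqq \pi(\calS\cap(\Z^k+s))
\]
is called a {\bf regular cubical cut and project set} associated with $L$. Each $y\in Y$ is the projection of exactly one point $\tilde y\in\Z^k+s$. For $r>0$, the {\bf $r$-patch} at $y$ is
\[
P(y,r) \coloneqq \{y'\in Y\mid \tilde y'-\tilde y\in[-r,r]^d\times\R^m\},
\]
and its {\bf class} is $\PP(y,r) \coloneqq P(y,r)-y$. For a class $\PP$ of $r$-patches, put
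\[
\xi_\PP(y,R) \coloneqq \frac{\#\{y'\in P(y,R)\mid \PP(y',r)=\PP\}}{\#P(y,R)}.
\]
The {\bf frequency} $\xi_\PP$ is the limit of this ratio as $R\to\infty$. Our proof also shows, for the maps $L$ in question, that the limit exists and is independent of $y$.

\begin{theorem}[{\cite[Theorem 1.1]{HJKW}}]\label{thm:main}
Let $\epsilon>0$. For Lebesgue almost every $L$ there is a constant $C=C(L,\epsilon)$ such that, in every regular cubical cut and project set $Y$ associated with $L$,
\[
|\xi_\PP(y,R)-\xi_\PP|\le C\,\frac{(\log 2R)^{k+\epsilon}}{R^d}
\]
for all classes $\PP$ of patches of any size, all $y\in Y$ and all $R\ge1$.
\end{theorem}

We write $\log 2R$ for the $\log R$ of \cite{HJKW} only so that the bound does not vanish at $R=1$.

The theorem comes down to counting points of the lattice
\[
\Lambda \coloneqq \{(n,p-Ln)\mid n\in\Z^d,\ p\in\Z^m\}\subset\Z^d\times\R^m,
\]
which has covolume $1$ in $\R^k$. An {\bf $N$-box} is a box in $\R^k$, in any position, whose first $d$ side lengths lie in $\{1,\dots,N\}$ and whose other side lengths are at most $1$. Define the {\bf discrepancy}
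\[
D(N) \coloneqq \sup_{B \text{ an $N$-box}}\bigl|\#(\Lambda\cap B)-|B|\bigr|.
\]
A second pass through the argument gives the following improvement.

\begin{theorem}\label{thm:sharper}
Let $\epsilon>0$. For almost every $L$ and all $N\ge3$,
\[
D(N)\ll_{L,\epsilon}(\log N)^{k-1}(\log\log N)^{2+\epsilon}.
\]
In particular, Theorem \ref{thm:main} holds with exponent $k-1+\epsilon$.
\end{theorem}

When $d=1$, Beck \cite{Beck} obtains the better power $1+\epsilon$ of $\log\log N$. When $m=1$, Wu \cite{Wu} obtains $3+\epsilon$ for cubical ranges of $n$. Their lower bounds show that in these two cases the exponent $k-1$ for $D(N)$ cannot be reduced. Skriganov \cite{Skr} obtained the exponent $k-1+\epsilon$ for dilates of a fixed polyhedron and almost every lattice in $\R^k$; the lattices $\Lambda$ above form a null set in that setting.

Section \ref{sec:toolbox} contains three elementary lemmas, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:sharper}, which is not needed for it, proves Theorem \ref{thm:sharper}.

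\subsection{Notation}
We write $\N_0=\{0,1,2,\dots\}$. For a vector, $|x|$ is the maximum norm. For a set, $|A|$ is its Lebesgue measure and $\chi_A$ its indicator function. Intervals have the form $[u,v)$, and a box is a product of intervals. Constants in $\ll$ and $O(\cdot)$ depend only on $k$ and on any subscripts. Since $\Lambda$ depends only on the entries of $L$ modulo $1$, it suffices to estimate $D(N)$ for entries in $[0,1)$. The {\bf mean} over $L$ is the integral over this unit cube.

\section{Toolbox}\label{sec:toolbox}

\subsection{Patches and boxes}

The reduction to boxes is the acceptance domain argument of \cite{HKSW,HJKW}, which we give in a direct form.

\begin{lemma}\label{lem:patches}
For each class $\PP$ of $r$-patches there is a box $Q\subseteq[0,1)^m$ such that, for all $y\in Y$ and $R\ge1$,
\[
\bigl|\xi_\PP(y,R)-|Q|\bigr|\le D(N)/N^d,\qquad\text{where } N=2\lfloor R\rfloor+1.
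\]
\end{lemma}

\begin{proof}
For $\tilde y=(u,v)\in\R^d\times\R^m$ put $y^*=v-Lu$. By regularity, for $(n,p)\in\Z^d\times\Z^m$ the point $\tilde y+(n,p)$ lies in $\calS$ exactly when $y^*+p-Ln\in[0,1)^m$. For each $n$ this has a unique solution $p=p_y(n)$. As $\pi$ is injective on $\Z^k$, it follows that $\#P(y,R)=N^d$, and that $\PP(y,r)=\PP(y_0,r)$ exactly when $p_y(n)=p_{y_0}(n)$ for all $|n|\le r$. Choose $y_0$ with $\PP(y_0,r)=\PP$. The last condition then reads
\[
y^*\in Q \coloneqq \bigcap_{|n|\le r}\bigl([0,1)^m+Ln-p_{y_0}(n)\bigr).
\]
This is a box, and the term $n=0$ shows that it lies in $[0,1)^m$. So the numerator of $\xi_\PP(y,R)$ counts the pairs $(n,p)$ with $|n|\le R$ and $y^*+p-Ln\in Q$. These correspond to the points of $\Lambda$ in the $N$-box $[-N/2,N/2)^d\times(Q-y^*)$, which has volume $N^d|Q|$.
\end{proof}

\subsection{Tents}

Let $\tau(x) \coloneqq \max\{0,1-|x|\}$ for $x\in\R$. The {\bf tent} with {\bf scale} $a>0$ and centre $c$ is the function $\tau((x-c)/a)$; its integral is $a$. A {\bf row} is a finite, possibly empty, sum of tents of one scale $a$ whose centres form an arithmetic progression with difference $a$.

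\begin{lemma}\label{lem:sandwich}
Let $I$ be an interval of length at most $1$ and let $h\in\N_0$. There are rows $U^-\le\chi_I\le U^+$, each of at most $3\cdot2^h$ tents of scale $2^{-h}$, with $\int(U^+-U^-)\le4\cdot2^{-h}$.
\end{lemma}

\begin{proof}
The tents of scale $2^{-h}$ centred on $2^{-h}\Z$ sum to $1$. Let $U^-$ be the sum of those which vanish outside $I$. Let $U^+$ be the sum of those which are positive somewhere in $I$; there are at most $2^h+2$ of these. A tent in $U^+$ but not in $U^-$ is positive at an endpoint of $I$, and there are at most four such tents.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $h\in\N_0$. A row of at most $3\cdot2^h$ tents of scale $a$ is a nonnegative linear combination of tents of scales $a,2a,\dots,2^ha$, in which the coefficients at each scale sum to at most $3$.
\end{lemma}

\begin{proof}
We use induction on $h$, the cases of $h=0$ and of an empty row being trivial. If the number of tents is even, set the last one aside. After an affine change of variable, what remains is
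\[
\sum_{i=0}^{2q}\tau(x-i)=\tfrac12\tau(x)+\tfrac12\tau(x-2q)+\sum_{i=1}^{q}\tau\Bigl(\frac{x-2i+1}{2}\Bigr).
\]
The two sides are equal because they agree at the integers and are linear in between. The last sum is a row of $q\le3\cdot2^{h-1}$ tents of twice the scale, so the inductive hypothesis applies to it.
\end{proof}

\section{Quantitative estimates for patch frequencies}\label{sec:proof}

For a bounded measurable function $f$ of compact support on $\R^k$, put
\[
\Delta(f) \coloneqq \sum_{\lambda\in\Lambda}f(\lambda)-\int_{\R^k}f.
\]
To each $j\in\N_0^k$ attach the scales $a_i=2^{j_i}$ for $i\le d$ and $a_i=2^{-j_i}$ for $i>d$, and define
\[
T_j(x) \coloneqq \prod_{i=1}^k\tau(x_i/a_i),\qquad V_j \coloneqq \int T_j=a_1\cdots a_k,\qquad X_j \coloneqq \Delta(T_j).
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $j\in\N_0^k$.
\begin{enumerate}
\item[(i)] For every $L$ and every $z\in\R^k$ we have $|\Delta(T_j(\,\cdot-z))|\le X_j$. In particular $X_j\ge0$.
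\item[(ii)] The mean of $X_j$ over $L$ is at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The box $A=\prod_i[0,a_i)$ satisfies $|A\cap(A-x)|=V_jT_j(x)$. The function
\[
g(x) \coloneqq \Delta(\chi_{A-x})=\sum_{\lambda\in\Lambda}\chi_A(x+\lambda)-V_j
\]
is $\Lambda$-periodic, and its integral over $\R^k/\Lambda$ is zero because $\Lambda$ has covolume $1$. So in the first integral below we may replace $g(x)$ by $\sum_\lambda\chi_A(x+\lambda)$ and unfold:
\begin{equation}\label{eq:correlation}
\begin{split}
\int_{\R^k/\Lambda}g(x)g(x-z)\,dx&=\int_Ag(x-z)\,dx\\
&=\sum_{\lambda\in\Lambda}V_jT_j(\lambda-z)-V_j^2=V_j\,\Delta(T_j(\,\cdot-z)).
\end{split}
\end{equation}
By Cauchy--Schwarz, the absolute value of the left side is at most its value at $z=0$, which is $V_jX_j$.

(ii) Write $T_j(u,v)=\phi(u)\psi(v)$, separating the first $d$ factors from the last $m$. Then
\[
X_j+V_j=\sum_{n\in\Z^d}\phi(n)\sum_{p\in\Z^m}\psi(p-Ln).
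\]
The term $n=0$ equals $1$, since the scales of $\psi$ are at most $1$. For $n\ne0$, the point $Ln$ is uniformly distributed modulo $\Z^m$ as $L$ varies, so the inner sum has mean $\int\psi$. Finally $\sum_n\phi(n)=\int\phi$, since the scales of $\phi$ are integers. The mean of the right side is therefore at most $1+V_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B=I_1\times\dots\times I_k$ be an $N$-box and put $J=\lceil d\log_2N\rceil$. For $i\le d$, let $U_i^+=U_i^-$ be the row of tents of scale $1$ centred at the integers of $I_i$. It agrees with $\chi_{I_i}$ on $\Z$ and has integral $|I_i|$. For $i>d$, take $U_i^\pm$ from Lemma \ref{lem:sandwich}, with $I=I_i$ and $h=J$. The products $U^\pm(x)=\prod_iU_i^\pm(x_i)$ satisfy $U^-\le\chi_B\le U^+$ on $\Lambda$, and their integrals are $|B|+O(N^d2^{-J})=|B|+O(1)$. Hence
\begin{equation}\label{eq:sandwich}
\Delta(U^-)-O(1)\le\Delta(\chi_B)\le\Delta(U^+)+O(1).
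\end{equation}

Apply Lemma \ref{lem:rows} with $h=J$ to each factor and multiply out. This writes $U^\pm$ as a nonnegative combination of translates of the $T_j$ with $|j|\le J$, where the coefficients belonging to each $j$ sum to at most $3^k$. By Lemma \ref{lem:key}(i),
\[
D(N)\ll1+\sum_{|j|\le J}X_j\le1+(1+J)^{k+\epsilon}\sum_{j\in\N_0^k}\frac{X_j}{(1+|j|)^{k+\epsilon}}.
\]
The last series does not depend on $N$. Its terms are nonnegative and, by Lemma \ref{lem:key}(ii), its mean is finite. So it converges for almost every $L$, and for these $L$,
\begin{equation}\label{eq:first}
D(N)\ll_{L,\epsilon}(\log2N)^{k+\epsilon}\qquad\text{for all }N\ge1.
\end{equation}
In Lemma \ref{lem:patches} we have $R\le N\le3R$. Letting $R\to\infty$ there shows that $\xi_\PP=|Q|$, and the lemma then gives the stated bound.
\end{proof}

\section{Sharper estimates}\label{sec:sharper}

Only the tents of moderate volume $V_j$ matter. The small ones can be avoided, and \eqref{eq:first} itself shows that the large ones are negligible.

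\begin{proof}[Proof of Theorem \ref{thm:sharper}]
We begin with the small tents. Repeat the preceding proof, but keep $\chi_{I_k}$ as the last factor of $U^\pm$. Then \eqref{eq:sandwich} still holds, and $U^\pm$ is a nonnegative combination of functions
\[
F(x)=G(x_1,\dots,x_{k-1})\,\chi_{I_k}(x_k).
\]
Here $G$ is a product of $k-1$ tents, with scales indexed as before by some $j'\in\{0,\dots,J\}^{k-1}$, and the coefficients belonging to each $j'$ sum to at most $3^{k-1}$. Write $\int G=2^w$, so that $w$ is an integer and $w\le dJ$. Apply Lemmas \ref{lem:sandwich} and \ref{lem:rows} to $I_k$ with $h=\max\{0,w\}$. Since $G\ge0$, this traps $F$ between two functions whose integrals differ by at most $4\cdot2^{w-h}\le4$, and Lemma \ref{lem:key}(i) gives
\[
|\Delta(F)|\le4+3\sum_{j_k=0}^{h}X_{(j',j_k)}.
\]
Every $j=(j',j_k)$ in this sum has $|j|\le dJ$, and either $j_k=0$ or $V_j=2^{w-j_k}\ge1$.

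Next consider the large tents, for an $L$ satisfying \eqref{eq:first} with $\epsilon=1$. In the proof of Lemma \ref{lem:key}, each $A-x$ is a $2^{|j|}$-box, so \eqref{eq:correlation} at $z=0$ gives
\[
V_jX_j=\int_{\R^k/\Lambda}g^2\le D(2^{|j|})^2\ll_L(1+|j|)^{2k+2}.
\]
If $V_j>(1+|j|)^{3k+3}$ then $X_j\ll_L(1+|j|)^{-k-1}$, so all such $j$ together contribute $O_L(1)$. Combining the two steps,
\begin{equation}\label{eq:moderate}
D(N)\ll_L(1+J)^{k-1}+\sum_{j\in\calM,\ |j|\le dJ}X_j,
\end{equation}
where $\calM$ is the set of $j\in\N_0^k$ with $j_k=0$ or $1\le V_j\le(1+|j|)^{3k+3}$.

For an integer $t\ge1$, let $Z_t$ be the sum of $X_j$ over $j\in\calM$ with $|j|\le2^t$. Each $j'$ allows $O(t)$ values of $j_k$ in this sum, so $Z_t$ has mean $O(t\,2^{t(k-1)})$ by Lemma \ref{lem:key}(ii). Thus $\sum_tZ_t\,2^{-t(k-1)}t^{-2-\epsilon}$ has finite mean, and for almost every $L$,
\[
Z_t\ll_{L,\epsilon}2^{t(k-1)}t^{2+\epsilon}\qquad\text{for all }t\ge1.
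\]
Using this in \eqref{eq:moderate} with $t=\lceil\log_2(dJ)\rceil$ proves the bound for $D(N)$. The statement about patches follows from Lemma \ref{lem:patches}.
\end{proof}

\end{document}
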